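# Nilpotent pieces in small characteristic, by specialization

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $G$ is a connected reductive group over an algebraically closed field $\mathbf k$ of any characteristic, and $\mathfrak g$ is its Lie algebra. A linear form on $\mathfrak g$ is called nilpotent if it vanishes on a Borel subalgebra. To each filtration $\Delta$ of $\mathfrak g$ of Dynkin type, Lusztig [L4] attached a set $\sigma^{*\Delta}$ of nilpotent forms, defined by a condition on stabilizers. His main theorem states that, if all simple factors have type $A$, $C$ or $D$, every nilpotent form lies in exactly one of these sets. He expected the same for all $G$. His proof reduces types $A,D$ to the corresponding theorem for $\mathfrak g$ [L3, Appendix]. In type $C$ it uses quadratic forms in characteristic $2$, explicit elements of stabilizers, and a count of points over finite fields.

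Type $B$ was treated by Xue [X]. For $\mathfrak g$, the exceptional types were settled by Voggesberger [Vo], using a computer, and by Premet [P], using the Liebeck–Seitz classification of nilpotent orbits; the introduction of [P] also discusses $\mathfrak g^*$. Clarke and Premet [CP] gave a case-free treatment of the earlier definition of pieces in [L1], based on geometric invariant theory. To compare that definition with the one by stabilizers, however, they use the theorems of Lusztig and Xue.

This paper gives a single short proof for all types and all characteristics, which applies to $\mathfrak g^*$ and $\mathfrak g$ at once. Beyond the basic structure theory of reductive groups, it uses only $SL_2$-theory over $\mathbf C$ and the projectivity of the flag scheme over $\mathbf Z$. No result of the papers above is needed. To a nilpotent element $\xi$ we attach a Dynkin filtration of smallest dimension in which $\xi$ has degree $\ge2$. We study it by passing to a generic complex element with the same weights as $\xi$. A dimension count (2.5) then shows that Lusztig's condition singles out this filtration.

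Several of the ideas have earlier sources. Minimal filtrations are a variant of the definition by closures in [L1], and they take the place of the optimal cocharacters of Kempf and Rousseau (see [Ke], [H]). The statements in 2.4 are analogues of Kempf's uniqueness theorem and of the Kirwan–Ness theorem [Ki], [N]. A comparison with characteristic zero over $\mathbf Z$ is made in [CP], through a theorem of Seshadri. Statement 2.5(a) corresponds to the assertion isolated in [P, 2.1] and proved there case by case, and the choice of torus at the start of its proof follows [P, 2.2]. I have not found in the literature the uniform argument that comes after this choice.

*Notation.* The letter $V$ stands for either of the $G$-modules $\mathfrak g^*$, $\mathfrak g$, and $\mathcal N$ for its set of nilpotent elements. The stabilizer of $\xi\in V$ in the group of $\mathbf k$-points of $G$ is $G_\xi$. We write $G_{\mathbf C}$ for the complex group with the root datum of $G$, and $\mathfrak c$ for its Lie algebra.

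## 1.

**1.1.** Let $\mathbf G$ be the split reductive group scheme over $\mathbf Z$ with the root datum of $G$, and let $\mathbf T$ be a split maximal torus of it. Whenever a maximal torus $T$ of $G$ is given, we identify $(G,T)$ with $(\mathbf G_{\mathbf k},\mathbf T_{\mathbf k})$. The set $R$ of roots and the cocharacters of $T$ are then shared by $G$ and $G_{\mathbf C}$. For $S\subset R$, let $V(S)$ and $\mathfrak c(S)$ be the sums of the weight spaces with weights in $S$.

Let $\delta$ be a cocharacter of $G$ and $M$ a $G$-module. Write $M^\delta_i$ for the subspace on which $\delta(t)$ acts as $t^i$, and $M^\delta_{\ge i}$, $M^\delta_{<i}$ for the evident sums. The parabolic subgroup $G^\delta_{\ge0}$ defined by $\delta$ preserves each $M^\delta_{\ge i}$. The unipotent radical $G^\delta_{<0}$ of the opposite parabolic subgroup meets $G^\delta_{\ge0}$ trivially, and $gx-x\in M^\delta_{<i}$ for $g\in G^\delta_{<0}$, $x\in M^\delta_i$. We put
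$$d(\delta)=\dim\mathfrak g^\delta_{<0}+\dim\mathfrak g^\delta_{\ge2}.$$
The same notation is used for $G_{\mathbf C}$. For a cocharacter of $T$, the two values of $d$ agree.

Let $\mathfrak D_{G_{\mathbf C}}$ consist of the cocharacters $t\mapsto\phi(\operatorname{diag}(t,t^{-1}))$, where $\phi:SL_2(\mathbf C)\to G_{\mathbf C}$ is a homomorphism of algebraic groups. Let $\mathfrak D_G$ consist of the $G$-conjugates of those cocharacters of $T$ which lie in $\mathfrak D_{G_{\mathbf C}}$; this set does not depend on the choices made. Two elements $\delta,\delta'$ of $\mathfrak D_G$ are *equivalent* if $\mathfrak g^\delta_{\ge i}=\mathfrak g^{\delta'}_{\ge i}$ for all $i\ge0$, and similarly for $G_{\mathbf C}$. The set of equivalence classes in $\mathfrak D_G$ is denoted by $D_G$; the group $G$ acts on it. These are the definitions of [L3], [L4].

Conjugation by $G^\delta_{\ge0}$ preserves the class of $\delta$, and any two parabolic subgroups share a maximal torus. Hence:

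(a) *Every maximal torus of $G^\delta_{\ge0}$ has a cocharacter equivalent to $\delta$. Any two classes have representatives in a common maximal torus.*

Since $R=-R$, we also have:

(b) *Two cocharacters $\delta,\delta'$ of $T$ in $\mathfrak D_G$ are equivalent if and only if $\langle\alpha,\delta\rangle=\langle\alpha,\delta'\rangle$ for all $\alpha\in R$. In particular they are equivalent for $G$ if and only if they are equivalent for $G_{\mathbf C}$.*

It follows that $G^\delta_{\ge0}$, $V^\delta_{\ge i}$ and $d(\delta)$ depend only on the class $\Delta$ of $\delta$. We denote them also by $G^\Delta_{\ge0}$, $V^\Delta_{\ge i}$, $d(\Delta)$.

The set $\mathcal N$ is the union of the $G$-translates of $V(R^+)$, where $R^+$ is a system of positive roots. For $\mathfrak g^*$ this is the definition, and for $\mathfrak g$ see [B, 14.26]. Each $V^\delta_{\ge2}$ lies in such a translate. Moreover $V^\delta_{\ge2}=V(R^+)$ when $\delta$ is the sum of the positive coroots, and this $\delta$ comes from a principal $SL_2$. Thus

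(c) $\ \mathcal N=\bigcup_{\Delta\in D_G}V^\Delta_{\ge2}$.

**1.2.** This subsection takes place over $\mathbf C$, and its contents are classical [Ko]. For $\delta\in\mathfrak D_{G_{\mathbf C}}$ put
$$\Omega^\delta=\{e\in\mathfrak c^\delta_{\ge2};\ [\mathfrak c^\delta_{\ge0},e]=\mathfrak c^\delta_{\ge2}\}.$$

(a) *Each nilpotent $e\in\mathfrak c$ lies in $\Omega^\delta$ for some $\delta$, and $\delta$ is unique up to equivalence.*

(b) *If $e\in\Omega^\delta$, then $\ker(\operatorname{ad}e)\subset\mathfrak c^\delta_{\ge0}$, and the component of $e$ in $\mathfrak c^\delta_2$ lies in $\Omega^\delta$.*

(c) *If $e\in\mathfrak c^\delta_{\ge2}$, then $\dim[\mathfrak c,e]\le d(\delta)$, with equality if and only if $e\in\Omega^\delta$.*

(d) *If $e\in\mathfrak c^\delta_2$ and $\ker(\operatorname{ad}e)\subset\mathfrak c^\delta_{\ge0}$, then $e\in\Omega^\delta$.*

We recall the proofs. Let $\delta$ come from $\phi$, and let $e_\phi\in\mathfrak c^\delta_2$ be the image of the standard upper triangular nilpotent matrix. Decomposing $\mathfrak c$ into irreducible $SL_2$-modules, we see that $e_\phi\in\Omega^\delta$ and that $N=\operatorname{ad}e_\phi$ satisfies
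$$\ker N\subset\mathfrak c^\delta_{\ge0},\qquad \mathfrak c^\delta_{\ge i}=\sum_{j\ge i}\bigl(\operatorname{im}N^j\cap\ker N^{j-i+1}\bigr)\quad(i\ge0).$$
Let $P$ be the parabolic subgroup of $G_{\mathbf C}$ defined by $\delta$. The set $\Omega^\delta$ consists of the points of $\mathfrak c^\delta_{\ge2}$ whose $P$-orbit is open, so $\Omega^\delta=Pe_\phi$. The displayed formulas therefore hold with $N=\operatorname{ad}e$ for every $e\in\Omega^\delta$. Together with the Jacobson–Morozov theorem, this gives (a) and the first part of (b). If $e=ule_\phi$, with $u$ in the unipotent radical of $P$ and $l$ centralizing $\delta$, then the component of $e$ in $\mathfrak c^\delta_2$ is $le_\phi$. This completes (b).

For (c), write $[\mathfrak c,e]=[\mathfrak c^\delta_{<0},e]+[\mathfrak c^\delta_{\ge0},e]$. The summands have dimensions at most $\dim\mathfrak c^\delta_{<0}$ and $\dim\mathfrak c^\delta_{\ge2}$. So the inequality holds, and equality forces $e\in\Omega^\delta$. Conversely, if $e\in\Omega^\delta$, then (b) gives $\dim\ker(\operatorname{ad}e)=\dim\mathfrak c^\delta_{\ge0}-\dim\mathfrak c^\delta_{\ge2}$, which is the desired equality.

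For (d), use a nondegenerate invariant symmetric form on $\mathfrak c$. We have $[\mathfrak c,e]=\ker(\operatorname{ad}e)^\perp\supset\mathfrak c^\delta_{\ge1}$. As $e$ is homogeneous of degree $2$, it follows that $[\mathfrak c^\delta_{\ge0},e]=\mathfrak c^\delta_{\ge2}$.

**1.3.** Fix a maximal torus $T$ of $G$. Let $\mathbf V$ be $(\operatorname{Lie}\mathbf G)^*$ or $\operatorname{Lie}\mathbf G$, according as $V$ is $\mathfrak g^*$ or $\mathfrak g$. Then $\mathbf V\otimes\mathbf k=V$. We identify the $G_{\mathbf C}$-module $\mathbf V\otimes\mathbf C$ with $\mathfrak c$, using an invariant form in the first case. A $\mathbf Z$-basis of $\mathbf V$ made of weight vectors gives coordinates on both $V$ and $\mathfrak c$.

(a) *For each cocharacter $\lambda$ of $T$ there is a set of polynomials with integer coefficients whose zero set in $V$ is $G\cdot V^\lambda_{\ge2}$ and whose zero set in $\mathfrak c$ is $G_{\mathbf C}\cdot\mathfrak c^\lambda_{\ge2}$.*

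Choose a Borel subgroup $\mathbf B\supset\mathbf T$ whose roots are $\ge0$ on $\lambda$. It preserves $\mathbf V^\lambda_{\ge2}$, so the condition $g^{-1}v\in\mathbf V^\lambda_{\ge2}$ on $(g\mathbf B,v)$ defines a closed subscheme $\mathbf X$ of $\mathbf G/\mathbf B\times\mathbf V$. Since $\mathbf G/\mathbf B$ is projective over $\mathbf Z$ [J, II.1.8], the image $\mathbf Y$ of $\mathbf X$ in the affine space $\mathbf V$ is closed. Take polynomials defining $\mathbf Y$. A point $v$ of $\mathbf V$ over an algebraically closed field $K$ is a zero of these polynomials exactly when the fibre of $\mathbf X$ over $v$ is nonempty. This means that the fibre has a $K$-point, that is, $v\in\mathbf G(K)\cdot(\mathbf V^\lambda_{\ge2}\otimes K)$. This proves (a).

Let $S\subset R$. Call $e\in\mathfrak c(S)$ *generic* if its coordinates indexed by $S$ are algebraically independent over $\mathbf Q$. An integer polynomial which vanishes at such an $e$ restricts to the zero polynomial in these coordinates, so it vanishes on $V(S)$. Hence (a) implies:

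(b) *If $e\in\mathfrak c(S)$ is generic and $e\in G_{\mathbf C}\cdot\mathfrak c^\lambda_{\ge2}$, then $V(S)\subset G\cdot V^\lambda_{\ge2}$.*

## 2.

**2.1.** For $\delta\in\mathfrak D_G$ put
$$V_2^{\delta!}=\{\xi\in V^\delta_2;\ G_\xi\subset G^\delta_{\ge0}\},\qquad\sigma^\delta=V_2^{\delta!}+V^\delta_{\ge3}.$$
The set $\sigma^\delta$ depends only on the class $\Delta$ of $\delta$, as 2.6(a) will show, and we denote it by $\sigma^\Delta$. For $V=\mathfrak g^*$ it is the set $\sigma^{*\Delta}$ of [L4, 2.1]. By 1.1(c), the inclusions define a map
$$\Psi_V:\bigsqcup_{\Delta\in D_G}\sigma^\Delta\longrightarrow\mathcal N.$$

**Theorem 2.2.** *For every connected reductive group $G$, in every characteristic, the maps $\Psi_{\mathfrak g^*}$ and $\Psi_{\mathfrak g}$ are bijective.*

Theorem 2.2 of [L4] is the assertion about $\Psi_{\mathfrak g^*}$ when the adjoint group is a product of groups of types $A,C,D$. The proof occupies 2.3–2.6.

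**2.3.** Let $\xi\in\mathcal N$. A class $\Delta\in D_G$ is *minimal for $\xi$* if $\xi\in V^\Delta_{\ge2}$ and $d(\Delta)$ is as small as possible subject to this condition. Minimal classes exist by 1.1(c). Given a maximal torus, the *support* of $\xi$ is the set of weights in which $\xi$ has a nonzero component.

(a) *Let $\Delta$ be minimal for $\xi$, let $\delta\in\Delta$ be a cocharacter of a maximal torus $T$, and let $S$ be the support of $\xi$. Then $\mathfrak c(S)$ meets $\Omega^\delta$.*

The set $S$ consists of roots $\alpha$ with $\langle\alpha,\delta\rangle\ge2$. A generic $e\in\mathfrak c(S)$ therefore lies in $\mathfrak c^\delta_{\ge2}$ and is nilpotent. By 1.2(a), some conjugate of $e$ lies in $\Omega^\lambda$, where $\lambda\in\mathfrak D_G$ is a cocharacter of $T$. By 1.3(b) we have $\xi\in G\cdot V^\lambda_{\ge2}$, so $d(\lambda)\ge d(\delta)$ by minimality. Now 1.2(c), applied to $\lambda$, gives $\dim[\mathfrak c,e]=d(\lambda)\ge d(\delta)$. Applied to $\delta$, it then gives $e\in\Omega^\delta$.

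**2.4.** We next prove a uniqueness statement.

(a) *Let $\Delta$ be minimal for $\xi$, and let $\xi'\in\xi+V^\Delta_{\ge3}$. Then $\Delta$ is the one and only minimal class for $\xi'$.*

Let $\Delta'$ be any minimal class for $\xi'$. Since $\xi'\in V^\Delta_{\ge2}$, we have $d(\Delta')\le d(\Delta)$. By 1.1(a), choose $\delta\in\Delta$ and $\delta'\in\Delta'$ in a common maximal torus. Let $S$ be the support of $\xi$, and let $S_2=\{\alpha\in S;\ \langle\alpha,\delta\rangle=2\}$. By 2.3(a) and 1.2(b), there is an element $e\in\mathfrak c(S_2)\cap\Omega^\delta$.

The vectors $\xi$ and $\xi'$ have the same component in $V^\delta_2$, so $S_2$ is contained in the support of $\xi'$. Hence $e\in\mathfrak c^{\delta'}_{\ge2}$. As $\dim[\mathfrak c,e]=d(\delta)\ge d(\delta')$, we get $e\in\Omega^{\delta'}$ from 1.2(c). By 1.2(a) and 1.1(b), $\Delta'=\Delta$. This proves (a).

In particular each $\xi\in\mathcal N$ has a unique minimal class, which we denote by $\Delta(\xi)$. We deduce:

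(b) *If $\xi\in\mathcal N$, $g\in G$ and $g\xi\in\mathbf k^*\xi$, then $g\in G^{\Delta(\xi)}_{\ge0}$.*

Indeed, $g\Delta(\xi)=\Delta(g\xi)=\Delta(\xi)$. So $g$ normalizes the parabolic subgroup $G^{\Delta(\xi)}_{\ge0}$, and hence belongs to it.

**2.5.** We now bring in the condition on stabilizers.

(a) *If $\delta\in\mathfrak D_G$ and $\xi\in V_2^{\delta!}$, then $\delta\in\Delta(\xi)$.*

Since $\delta(t)\xi=t^2\xi$, the image of $\delta$ lies in $G^{\Delta(\xi)}_{\ge0}$ by 2.4(b). Let $T$ be a maximal torus of this group containing the image of $\delta$. By 1.1(a), $T$ has a cocharacter $\mu\in\Delta(\xi)$. Put
$$a=\#\{\alpha\in R;\ \langle\alpha,\mu\rangle\ge0,\ \langle\alpha,\delta\rangle<0\},\qquad b=\#\{\alpha\in R;\ \langle\alpha,\mu\rangle\ge2,\ \langle\alpha,\delta\rangle<2\}.$$

We first work over $\mathbf k$. The group $H=G^\mu_{\ge0}\cap G^\delta_{<0}$ contains the root subgroups counted by $a$, so $\dim H\ge a$. Since $\xi\in V^\mu_{\ge2}\cap V^\delta_2$, we have a morphism
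$$H\longrightarrow V^\mu_{\ge2}\cap V^\delta_{<2},\qquad h\mapsto h\xi-\xi,$$
whose target has dimension $b$. It is injective, because $H\cap G_\xi\subset G^\delta_{<0}\cap G^\delta_{\ge0}=\{1\}$. Hence $a\le b$.

We now work over $\mathbf C$. Every root in the support of $\xi$ takes the value $2$ on $\delta$. So 2.3(a), applied to $\mu$, provides an element $e\in\Omega^\mu\cap\mathfrak c^\delta_2$. The map $\operatorname{ad}e:\mathfrak c^\mu_{\ge0}\to\mathfrak c^\mu_{\ge2}$ is surjective. Both spaces are graded by $\delta$, and the map has degree $2$. It therefore restricts to a surjection
$$\operatorname{ad}e:\ \mathfrak c^\mu_{\ge0}\cap\mathfrak c^\delta_{<0}\longrightarrow\mathfrak c^\mu_{\ge2}\cap\mathfrak c^\delta_{<2}.$$
The source has dimension $a$ and the target has dimension $b$. As $a\le b$, this surjection is injective.

By 1.2(b), $\ker(\operatorname{ad}e)\subset\mathfrak c^\mu_{\ge0}$, so we have shown that $\ker(\operatorname{ad}e)\cap\mathfrak c^\delta_{<0}=0$. The kernel is graded by $\delta$, hence it lies in $\mathfrak c^\delta_{\ge0}$. By 1.2(d), $e\in\Omega^\delta$. Since also $e\in\Omega^\mu$, the cocharacters $\delta$ and $\mu$ are equivalent, by 1.2(a) and 1.1(b). This proves (a).

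**2.6.** Let $\Delta\in D_G$ and $\delta\in\Delta$. We claim that

(a) $\ \sigma^\delta=\{\xi\in\mathcal N;\ \Delta(\xi)=\Delta\}$.

Both sides are contained in $V^\delta_{\ge2}$. Let $\xi\in V^\delta_{\ge2}$, and let $\xi_2$ be its component in $V^\delta_2$. By 2.4(a), we have $\Delta(\xi)=\Delta$ if and only if $\Delta(\xi_2)=\Delta$. By 2.4(b) and 2.5(a), we have $\Delta(\xi_2)=\Delta$ if and only if $\xi_2\in V_2^{\delta!}$. This proves (a).

Thus the sets $\sigma^\Delta$ are the fibres of the map $\mathcal N\to D_G$, $\xi\mapsto\Delta(\xi)$. Theorem 2.2 follows. $\square$

**2.7.** We end with a description of the pieces. Let $\mathcal O$ be one of the finitely many $G$-orbits on $D_G$, and let $\delta\in\Delta\in\mathcal O$. The corresponding *piece* is $\mathcal N^{\mathcal O}=G\cdot\sigma^\Delta$. The set $Z^\delta=G\cdot V^\delta_{\ge2}$ is irreducible, and it is closed by 1.3(a). By 2.6(a),
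$$\mathcal N^{\mathcal O}=Z^\delta\smallsetminus\bigcup_{\lambda\in\mathfrak D_G;\ d(\lambda)<d(\delta)}Z^\lambda .$$

(a) *The pieces form a partition of $\mathcal N$. Each $\mathcal N^{\mathcal O}$ is nonempty, locally closed and irreducible, of dimension $d(\delta)$.*

In view of the displayed formula, it suffices to show that $\dim Z^\lambda=d(\lambda)$ for all $\lambda\in\mathfrak D_G$. We may take $\lambda$ in $T$. We have $\dim Z^\lambda\le\dim G/G^\lambda_{\ge0}+\dim V^\lambda_{\ge2}=d(\lambda)$. On the other hand, the set $\mathbf Y$ of 1.3 contains the zero section, and its fibre over $\mathbf C$ is irreducible of dimension at least $d(\lambda)$, by 1.2(c). Upper semicontinuity of fibre dimension along the zero section gives $\dim Z^\lambda\ge d(\lambda)$.

By the argument of [CP, 7.3], Theorem 2.2 also identifies the pieces with the Hesselink strata, so it gives a case-free proof of the main theorem of [P]. The smoothness of the pieces and their numbers of rational points, discussed in [L4, 2.14], are separate questions and are not treated here.
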